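# A short proof of a congruence for Legendre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p>3$ be a prime, $t$ a rational $p$-integer and $P_N(x)$ the $N$th Legendre polynomial. Z.H. Sun proved that
$$P_{[\frac p4]}(t)\equiv-\Big(\frac 6p\Big)\sum_{x=0}^{p-1}\Big(\frac{x^3-\frac32(3t+5)x+9t+7}p\Big)\pmod p,$$
together with a chain of congruences for $P_{\frac{p-1}2}(\sqrt t)$. We derive his whole theorem from one short lemma on the constant term of $(y+1+c/y)^{(p-1)/2}$. We also prove his congruence $\sum_{k=0}^{(p-1)/2}\binom{2k}k^3\equiv0\pmod{p^2}$ for $p\equiv3,5,6\pmod 7$ without the theory of complex multiplication and without computer algebra.

MSC: Primary 11A07, Secondary 33C45, 11L10, 05A10

Keywords: Legendre polynomial; congruence; character sum; constant term

## 1. Introduction

Let $p$ denote an odd prime, $(\frac ap)$ the Legendre symbol, $[x]$ the integer part of $x$, and $\mathbb Z_p$ the ring of rational numbers with denominator prime to $p$. Throughout we write
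$$n=\frac{p-1}2\quad\text{and}\quad m=\Big[\frac p4\Big]=\Big[\frac n2\Big].$$
Congruences between polynomials are understood coefficientwise.

The Legendre polynomials are generated by $\sum_{N\ge0}P_N(x)z^N=(1-2xz+z^2)^{-1/2}$. In particular $P_N(-x)=(-1)^NP_N(x)$. We need two classical expansions ([G, (3.135) and (3.137)]), the first of which is Murphy's:
$$P_N(x)=\sum_{k=0}^N\binom{N+k}{2k}\binom{2k}k\Big(\frac{x-1}2\Big)^k,\tag{1.1}$$
$$P_N(x)=x^N\sum_{k=0}^{[N/2]}\binom N{2k}\binom{2k}k\Big(\frac{x^2-1}{4x^2}\Big)^k.\tag{1.2}$$
They are the coefficients of $z^N$ in the binomial series $(A^2-4B)^{-1/2}=\sum_k\binom{2k}kB^kA^{-2k-1}$ for $(A,B)=(1-z,\frac{x-1}2z)$ and $(A,B)=(1-xz,\frac{x^2-1}4z^2)$, respectively.

Suppose $p>3$ and $t\in\mathbb Z_p$. In [S1, Theorem 2.11] Z.H. Sun obtained
$$P_n(t)\equiv-\Big(\frac{-6}p\Big)\sum_{x=0}^{p-1}\Big(\frac{x^3-3(t^2+3)x+2t(t^2-9)}p\Big)\pmod p,\tag{1.3}$$
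building on work of Ono [O]. The main result of the sequel, [S2, Theorem 2.1], is restated in full as Theorem 2.1 below. It includes the congruence
$$P_m(t)\equiv-\Big(\frac 6p\Big)\sum_{x=0}^{p-1}\Big(\frac{x^3-\frac32(3t+5)x+9t+7}p\Big)\pmod p.\tag{1.4}$$
The proof in [S2] assumes (1.3) and passes through six lemmas. It uses interpolation to get from quadratic residues to all residues, and it treats $t\equiv-1$ separately. A second interpolation gives (1.4) for a variable $t$. Li and Yan [LY] recently obtained the polynomial form from (1.4) in the same manner and applied it to determinants.

In Section 2 we show that all the expressions in Sun's theorem are congruent to values of the polynomial
$$H(c)=\sum_{k=0}^{m}\binom n{2k}\binom{2k}kc^k,\tag{1.5}$$
which is the constant term of $(y+1+c/y)^n$ with respect to $y$. Two observations shorten the proof. First, the cubic in (1.4) vanishes at $x=2$ for every $t$, so a linear substitution turns it into a multiple of $y^3+y^2+cy$. Second, by (1.2), $(\sqrt t)^{-n}P_n(\sqrt t)$ is exactly a value of $H$. We need neither (1.3) nor interpolation, there are no cases to distinguish, and the polynomial form comes from the same calculation.

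The individual ingredients are known. Reducing a cubic character sum to one coefficient is the classical computation of the Hasse invariant (see [D] and [Si, Theorem V.4.1]). It is used for the cubics $x(x^2+ax+b)$ in [LY], and El-Guindy and Ono [EO] related the Hasse invariant of an equivalent family to a truncation of ${}_2F_1(\frac14,\frac34;1;x)$. The connection between $P_{[p/4]}$ and supersingular curves goes back to Brillhart and Morton [BM]. Applying (1.1) to $P_{[p/4]}$ is Sun's idea ([S2, Lemmas 2.1 and 2.2]), and he used (1.2) for related congruences in [S3]. No result from these works is assumed here.

In Section 3 we give an elementary proof of another result of [S2],
$$\sum_{k=0}^{n}\binom{2k}k^3\equiv0\pmod{p^2}\quad\text{for}\quad p\equiv3,5,6\pmod 7,\tag{1.6}$$
which is part of a conjecture of Z.W. Sun [Su]. The argument in [S2] depends on Rajwade's evaluation of a character sum and on WZ certificates found by computer. Ours uses neither.

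## 2. Congruences for $P_{[\frac p4]}(t)$ and $P_{\frac{p-1}2}(\sqrt t)\pmod p$

**Lemma 2.1.** *For every odd prime $p$ and a variable $c$,*
$$H(c)\equiv P_m(1-8c)\equiv\sum_{k=0}^m\binom{4k}{2k}\binom{2k}k\Big(\frac c{16}\Big)^k\equiv-\sum_{y=0}^{p-1}(y^3+y^2+cy)^n\pmod p.$$

*Proof.* We compare each member with $H(c)$. Let $0\le k\le m$, so that $p\nmid(2k)!$.

One of the numbers $n$ and $n-1$ equals $2m$. Their sum is $p-2$, so the other is congruent to $-2(m+1)$. Hence
$$(n-2j)(n-1-2j)\equiv-4(m-j)(m+1+j)\pmod p.$$
Multiplying over $0\le j<k$ and dividing by $(2k)!$ gives $\binom n{2k}\equiv(-4)^k\binom{m+k}{2k}$. By (1.1), $H(c)\equiv P_m(1-8c)$.

Since $n\equiv-\frac12$, we also have $\binom n{2k}\equiv\binom{-1/2}{2k}=\binom{4k}{2k}16^{-k}$. This gives the third member.

Finally, for $1\le y\le p-1$ we have $y^{2n}\equiv1$, and so $(y^3+y^2+cy)^n\equiv(y+1+c/y)^n$. Expand the right side and sum over these $y$. As $\sum_{y=1}^{p-1}y^j\equiv0$ for $0<|j|\le n$, only the constant term survives, and the sum is congruent to $(p-1)H(c)\equiv-H(c)$. The term $y=0$ contributes nothing. $\square$

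Sun's theorem now follows by substitution.

**Theorem 2.1** ([S2, Theorem 2.1]). *Suppose that $p>3$ is prime and $t\in\mathbb Z_p$.*

(i) *For $t\not\equiv0\pmod p$,*
$$\begin{aligned}(\sqrt t)^{-\frac{p-1}2}P_{\frac{p-1}2}(\sqrt t)&\equiv P_{[\frac p4]}\Big(\frac{2-t}t\Big)\equiv\sum_{k=0}^{[p/4]}\binom{4k}{2k}\binom{2k}k\Big(\frac{t-1}{64t}\Big)^k\\&\equiv(-1)^{[\frac p4]}\sum_{k=0}^{[p/4]}\binom{4k}{2k}\binom{2k}k\frac1{(64t)^k}\\&\equiv-\Big(\frac{-6t}p\Big)\sum_{x=0}^{p-1}\Big(\frac{tx^3-3(t+3)x+2(t-9)}p\Big)\pmod p.\end{aligned}$$

(ii) *For every $t$,*
$$P_{[\frac p4]}(t)\equiv\sum_{k=0}^{[p/4]}\binom{4k}{2k}\binom{2k}k\Big(\frac{1-t}{128}\Big)^k\equiv-\Big(\frac6p\Big)\sum_{x=0}^{p-1}\Big(\frac{x^3-\frac32(3t+5)x+9t+7}p\Big)\pmod p.$$

*Proof.* The cubic in (ii) factors as
$$f_t(x)=(x-2)\Big((x+1)^2-\frac92(t+1)\Big).$$
Therefore
$$f_t(6y+2)=6^3\Big(y^3+y^2+\frac{1-t}8\,y\Big).\tag{2.1}$$
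The map $y\mapsto6y+2$ permutes the residues modulo $p$. By Euler's criterion, (ii) is thus Lemma 2.1 with $c=\frac{1-t}8$.

For (i) put $s=\frac{2-t}t$, so that $\frac{1-s}2=\frac{t-1}t$ and $\frac{1+s}2=\frac1t$. By (1.2) and Lemma 2.1,
$$(\sqrt t)^{-n}P_n(\sqrt t)=H\Big(\frac{t-1}{4t}\Big)\equiv P_m(s)\pmod p.\tag{2.2}$$
By (ii), the third member of (i) is congruent to $P_m(s)$, and the fourth to $(-1)^mP_m(-s)=P_m(s)$. Lastly,
$$-tf_s(-x)=(x+2)\big(t(x-1)^2-9\big)=tx^3-3(t+3)x+2(t-9).$$
So the fifth member equals $-(\frac6p)\sum_{x=0}^{p-1}\big(\frac{f_s(x)}p\big)$, which is congruent to $P_m(s)$ by (ii). $\square$

**Remark 2.1.** Lemma 2.1 and (2.1) hold for variable $c$ and $t$. Hence the same proof gives $P_m(t)\equiv-(\frac6p)\sum_{x=0}^{p-1}f_t(x)^n\pmod p$ as a congruence of polynomials in $t$. This is [S2, (4.1)], the form needed when $t$ is a quadratic irrational.

## 3. Congruences for $\sum_{k=0}^{\frac{p-1}2}\binom{2k}k^3\pmod{p^2}$

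For $0\le k\le n$ we have the familiar congruence (see [S1])
$$\binom{n+k}{2k}=\frac{\prod_{j=1}^k\big(p^2-(2j-1)^2\big)}{4^k(2k)!}\equiv\frac{\binom{2k}k}{(-16)^k}\pmod{p^2}.\tag{3.1}$$
The next identity is a terminating case of Clausen's formula. It is proved in [S2, Lemma 3.2] by the WZ method. We follow Clausen's own idea and use the differential equation of the square.

**Lemma 3.1.** *For every integer $N\ge0$,*
$$P_N(x)^2=\sum_{k=0}^N\binom{2k}k^2\binom{N+k}{2k}\Big(\frac{x^2-1}4\Big)^k.$$

*Proof.* Put $q=x^2-1$, $D=q\frac d{dx}$ and $\lambda=N(N+1)$. Legendre's differential equation reads $D^2P_N=\lambda qP_N$. For $w=P_N^2$ it gives $D^2w=2(DP_N)^2+2\lambda qw$, and then
$$D^3w=2\lambda\big(qDw+D(qw)\big).\tag{3.2}$$
Since $w$ is even, we may write $w=\sum_ka_kq^k$, where $a_0=P_N(1)^2=1$. We have
$$Dq^k=2kxq^k\quad\text{and}\quad D^2q^k=4k^2q^k+2k(2k+1)q^{k+1}.$$
Comparing the coefficients of $xq^{k+1}$ in (3.2), we find
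$$8(k+1)^3a_{k+1}+4k(k+1)(2k+1)a_k=4\lambda(2k+1)a_k,$$
that is,
$$2(k+1)^3a_{k+1}=(2k+1)(N-k)(N+k+1)a_k.$$
The numbers $\binom{2k}k^2\binom{N+k}{2k}4^{-k}$ satisfy the same recurrence and also begin with $1$. $\square$

We also need Landen's transformation modulo $p$. It is known (compare [GS]), and a constant term proves it quickly.

**Lemma 3.2.** *For every odd prime $p$ and a variable $u$,*
$$P_n(1-2u^2)\equiv(1+u)^{p-1}P_n\Big(1-\frac{8u}{(1+u)^2}\Big)\pmod p.$$

*Proof.* For $0\le k\le n$ we have $\binom nk\equiv\binom{-1/2}k=\binom{2k}k(-4)^{-k}\pmod p$. Together with (1.1) and (3.1), this shows that $P_n(1-2v)\equiv W(v)\pmod p$, where $W(v)=\sum_{k=0}^n\binom nk^2v^k$. Now take constant terms with respect to $y$ in the identity
$$(1+uy^2)^n(1+uy^{-2})^n=\big((1+u)^2+u(y-y^{-1})^2\big)^n.$$
We get
$$W(u^2)=\sum_{k=0}^n\binom nk\binom{2k}k(-u)^k(1+u)^{2n-2k}\equiv(1+u)^{p-1}W\Big(\frac{4u}{(1+u)^2}\Big)\pmod p.\qquad\square$$

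**Theorem 3.1** (see [S2, Theorem 3.2]). *If the prime $p$ satisfies $p\equiv3,5,6\pmod7$, then*
$$\sum_{k=0}^{\frac{p-1}2}\binom{2k}k^3\equiv\sum_{k=0}^{\frac{p-1}2}\frac{\binom{2k}k^3}{4096^k}\equiv0\pmod{p^2}.$$

*Proof.* For $p=3$ the sums are $9$ and $\frac{513}{512}$, so we may assume $p>3$. As $(\frac{-7}p)=(\frac p7)=-1$, the equation $u^2+3u+4=0$ has a root $u\in\mathbb F_{p^2}\setminus\mathbb F_p$. From
$$u(1+u)^2-4=(u-1)(u^2+3u+4)=0$$
we obtain $\frac{4u}{(1+u)^2}=u^2$. Thus, with $z=1-2u^2$, Lemma 3.2 becomes
$$P_n(z)=(1+u)^{p-1}P_n(z)\quad\text{in }\mathbb F_{p^2}.$$
But $(1+u)^{p-1}\ne1$ because $1+u\notin\mathbb F_p$. Hence $P_n(z)=0$.

Now $z=6u+9$, so $z^2=36(u^2+3u)+81=-63\ne0$. By (1.2), $H(\frac{16}{63})\equiv0\pmod p$. Lemma 2.1 then gives
$$H\Big(-\frac1{252}\Big)\equiv P_m\Big(\frac{65}{63}\Big)=(-1)^mP_m\Big(-\frac{65}{63}\Big)\equiv(-1)^mH\Big(\frac{16}{63}\Big)\equiv0\pmod p.$$
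On the other hand, for $t\in\mathbb Z_p$ with $t\not\equiv0\pmod p$, it follows from (3.1), Lemma 3.1 and the equality in (2.2) that
$$\sum_{k=0}^n\binom{2k}k^3\Big(\frac{1-t}{64}\Big)^k\equiv P_n(\sqrt t)^2=t^nH\Big(\frac{t-1}{4t}\Big)^2\pmod{p^2}.\tag{3.3}$$
For $t=-63$ and $t=\frac{63}{64}$ the left sides are the two sums of the theorem. The corresponding values of $\frac{t-1}{4t}$ are $\frac{16}{63}$ and $-\frac1{252}$, so both right sides are divisible by $p^2$. $\square$

**Remark 3.1.** The fixed point argument is an explicit case of a principle from Deuring's theory [D]: if an endomorphism of an elliptic curve multiplies the invariant differential by a scalar outside $\mathbb F_p$, then the Hasse invariant vanishes. The proof above does not rely on that theory.

**Remark 3.2.** The other half of [S2, Theorem 3.2] concerns primes $p=a^2+7b^2\ne7$. For these primes Rajwade [R1, R2] showed that $\sum_{x=0}^{p-1}\big(\frac{x^3+21x^2+112x}p\big)=\pm2a$. Putting $x=21y$ and using Lemma 2.1, we get $H(-\frac1{252})^2\equiv H(\frac{16}{63})^2\equiv4a^2\pmod p$. By (3.3), the two sums of Theorem 3.1 are then congruent modulo $p$ to $4a^2$ and $(-1)^n4a^2$, respectively. This half still depends on Rajwade's theorem, as it does in [S2].
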